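# Circle bundles and almost L-space knots from the instanton homology of the zero-surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of two principal theorems in Li–Ye's *Knot surgery formulae for instanton Floer homology II*. The first computes the framed instanton homology of all nontrivial circle bundles over orientable surfaces. The second says that an almost L-space knot of genus at least 2 is fibered and strongly quasi-positive, and lists those of genus one. Both proofs start from a dimension formula for integral surgeries that needs only Floer's exact triangle and the lowest terms of the blow-up formula.

## 1. Introduction

Kronheimer–Mrowka's framed instanton homology $I^\sharp(Y)$ carries information about the $SU(2)$-representations of $\pi_1(Y)$, but it is hard to compute. Guided by its conjectured isomorphism with Heegaard Floer homology [KM10b], Li–Ye developed an analog of Ozsváth–Szabó's mapping cone [OS08] in three stages.

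1. In [LY21], they constructed bent complexes from bypass maps in sutured instanton homology and proved a large surgery formula.
2. In [LY22a], they proved an integral surgery formula.
3. In [LY22b], they truncated this formula, determined its terms for several families of knots, and derived applications.

In this paper, we reprove in full the opening theorem of [LY22b], on circle bundles, and the theorem announced in its abstract, on almost L-space knots. We use no result from these three papers, and we do not treat their other applications. Our observation is that the surgery triangles for all positive slopes are controlled by one operator on the homology of the $0$-surgery. The sections are as follows.

**Section 2.** We state the results that we quote.

**Section 3.** Suppose $K\subset Y$ is a null-homologous knot. Write $Y_k$ for its $k$-surgery and $\Sigma\subset Y_0$ for a capped-off Seifert surface. Let $w_0$ be dual to the meridian, and let $F_0:I^\sharp(Y)\to I^\sharp(Y_0,w_0)$ be the 2-handle map. The surface $\Sigma$ gives two operators on the target: $\sigma=\mu(\Sigma)$, and the involution $\varepsilon$ that twists the bundle along $\Sigma$. For $m\ge1$, set
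$$U_m=\begin{cases}\operatorname{Span}\{1,\sigma,\dots,\sigma^{m-1}\}& m\text{ odd},\\ \operatorname{Span}\{1,\sigma,\dots,\sigma^{m-2},\varepsilon\}& m\text{ even}.\end{cases}$$

**Theorem 1.1.** *For any $m\ge 1$, we have*
$$\dim I^\sharp(Y_m)=m\cdot\dim I^\sharp(Y)+\dim I^\sharp(Y_0,w_0)-2\dim (U_m\cdot\operatorname{Im}F_0).$$

*Remark 1.2.* The closest earlier result is due to Baldwin–Sivek [BS23, Lemma 7.5]; see also [BS22c, Section 4]. For knots in $S^3$, they studied the same composite of cobordisms through their decomposition of cobordism maps, which requires $b_1=0$. Inserting a power of $\sigma$ replaces that decomposition, identifies the kernel at every step, and works in any $Y$.

**Section 4.** The $0$-surgery on a connected sum of Borromean knots is $S^1\times\Sigma$, whose instanton homology was found by Muñoz [Muñ99]. Theorem 1.1 then reduces the following result to polynomial interpolation. Write $a_+=\max(a,0)$.

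**Theorem 1.3** ([LY22b, Theorem 1.1]). *Let $Y^g_m$ be the circle bundle of Euler number $m\ne0$ over a closed oriented surface of genus $g\ge1$. Then*
$$\dim I^\sharp(Y_m^g)=2^{2g}|m|+2\sum_{i\ge0}\binom{2g}{i}\,(2g-1-|m|-2i)_+.$$

The sum vanishes when $|m|\ge 2g-1$. Otherwise, for $0\le i\le g-l-1$, the total coefficient of $\binom{2g}{i}$ is $4(g-l-i)$ if $|m|=2l-1$, and $4(g-l-1-i)+2$ if $|m|=2l$. These are the three cases in [LY22b].

**Section 5.** A knot $K\subset S^3$ is an **almost L-space knot** if no nonzero surgery on it is an instanton L-space and $\dim I^\sharp(S^3_n(K))=n+2$ for some integer $n>0$. As in [LY22b], both trefoils are excluded.

**Theorem 1.4** ([LY22b, Theorem 1.11]). *Let $K$ be an almost L-space knot of genus $g$.*

1. *For $g\ge2$, the knot is fibered and strongly quasi-positive, with $\tau_I(K)=g$.*
2. *For $g=1$, the knot is the figure eight or $\overline{5}_2$, the version of $5_2$ with positive crossings.*

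*Remark 1.5.* The fiberedness argument follows the one for L-space knots in [BS23], with a symmetry argument as in [BS22a, LY22b]. For strong quasi-positivity, both [BS23] and [LY22b] use contact invariants, the former after cabling. We instead use cables to build a surface that violates the adjunction inequality. In genus one, we start from the same classification [BS22b] as Li–Ye, and we exclude $15n_{43522}$ as they do. Their computation of $\tau_I$ for Whitehead doubles is not needed.

## 2. Preliminaries

### 2.1. Conventions

Floer groups have coefficients in $\mathbb C$, eigenspaces are generalized eigenspaces, and $\doteq$ denotes equality up to a nonzero scalar.

If $w\in H^2(Y)$ is odd on some surface, then $I(Y)_w$ denotes the relatively $\mathbb Z_8$-graded instanton homology. Write $x=\mu(\mathrm{pt})$. For any $w$, the group $I^\sharp(Y,w)$ is the $2$-eigenspace of $x$ in the instanton homology of $Y\#T^3$, with the bundle nontrivial on $T^3$. Its dimension depends only on $w$ mod 2 and is unchanged by reversing the orientation. It has a relative $\mathbb Z_4$-grading and an absolute $\mathbb Z_2$-grading, and its Euler characteristic is zero if $b_1(Y)>0$ [Sca15].

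For a cobordism $(X,w)$ and a polynomial $z$ in classes of $H_2(X)$, let $D_{X,w}(z)$ be the map on $I^\sharp$ cut down by $\mu(z)$. We write $w+S$ for the bundle twisted along a closed surface $S$ in the interior of $X$. The operator $\varepsilon$ is the map induced by $([0,1]\times Y_0,\,w_0+\Sigma)$.

### 2.2. Cobordism maps

Suppose $K\subset Y$ is null-homologous. Let $X_k:Y\to Y_k$ and $W_k:Y_k\to Y_{k+1}$ be the 2-handle cobordisms, and let $\Sigma_k\subset X_k$ be the capped-off Seifert surface. A handle slide gives
$$X_k\cup W_k\cong X_{k+1}\#\overline{\mathbb{CP}}{}^2,\qquad \Sigma_k=\Sigma_{k+1}-E_{k+1},\tag{2.1}$$
where $E_{k+1}$ is the exceptional sphere. A class $w\in H^2(X_k)$ that vanishes on $Y$ restricts on $Y_k$ to $w(\Sigma_k)$ times the dual of the meridian. This restriction is zero mod 2 if $k$ is odd or $w(\Sigma_k)$ is even.

**Lemma 2.1** (Floer; [Sca15, Theorem 2.1, Sections 3 and 7.5]). *Any such $w$ extends over $W_k$, with $w(E_{k+1})$ odd, so that the following triangle is exact:*
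$$\cdots\to I^\sharp(Y)\xrightarrow{D_{X_k,w}(1)}I^\sharp(Y_k,w)\xrightarrow{D_{W_k,w}(1)}I^\sharp(Y_{k+1},w)\to I^\sharp(Y)\to\cdots$$

**Lemma 2.2** ([FS96]; *cf.* [BS23, Section 5]). *Suppose $\widetilde X=X\#\overline{\mathbb{CP}}{}^2$ has exceptional sphere $E$, and $z$ is a polynomial in classes of $H_2(X)$.*

1. *If $w(E)$ is even, then $D_{\widetilde X,w}(z)\doteq D_{X,w}(z)$.*
2. *If $w(E)$ is odd, then $D_{\widetilde X,w}(z)=0$ and $D_{\widetilde X,w}(Ez)\doteq D_{X,w}(z)$.*

These identities come from stretching the connected sum neck, and they put no condition on $b_1(X)$.

**Lemma 2.3** (Fukaya; [Don02, Section 7.4], [Sca15, Section 9]). *If $w$ is odd on some surface in $Y$, then there is an exact triangle*
$$\cdots\to I(Y)_w\xrightarrow{x-2}I(Y)_w\xrightarrow{\iota}I^\sharp(Y,w)\xrightarrow{\pi}I(Y)_w\to\cdots$$
*Here $\iota$ and $\pi$ are induced by the 1-handle and 3-handle cobordisms between $Y\sqcup T^3$ and $Y\#T^3$, and the sum of their degrees is odd.*

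This is the connected sum theorem for $Y$ and $T^3$, restricted to the one-dimensional $2$-eigenspace of $x$ on $T^3$. Being cobordism maps, $\iota$ and $\pi$ commute up to sign with the $\mu$-actions and with $\varepsilon$.

### 2.3. A surface times a circle

Let $\Sigma$ have genus $g\geq1$, and let $\Lambda=\Lambda^*H_1(\Sigma;\mathbb C)$. Let $\gamma\in\Lambda^2$ be $-2$ times the symplectic form, and let $\Lambda^k_0\subset\Lambda^k$ be the primitive part. Then
$$\Lambda=\bigoplus_k\mathbb C[\gamma]\cdot\Lambda_0^k,\qquad \sum_{k+2j=i}\dim\Lambda^k_0=\binom{2g}{i}\quad\text{for } i\le g.\tag{2.2}$$
Let $e\in I(S^1\times\Sigma)_{w_0}$ be the relative invariant of $D^2\times\Sigma$, and put $\alpha=2\mu(\Sigma)$ and $\beta=-4x$.

**Theorem 2.4** ([Muñ99]; see [CS18, Theorem 3]). *For a suitable choice of the sign of $\varepsilon$, acting on $e$ gives an isomorphism*
$$\bigoplus_{k=0}^{g-1}\Lambda_0^k\otimes\frac{\mathbb C[\alpha,\beta,\gamma,\varepsilon]}{(\varepsilon^2-1,\ \zeta_{g-k},\ \zeta_{g-k+1},\ \zeta_{g-k+2})}\cong I(S^1\times\Sigma)_{w_0},$$
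*where $\zeta_0=1$, $\zeta_r=0$ for $r<0$, and*
$$\zeta_{r+1}=\alpha\zeta_r+r^2\big(\beta+(-1)^r8\varepsilon\big)\zeta_{r-1}+2r(r-1)\gamma\zeta_{r-2}.$$

The references state this after setting $\varepsilon=1$. Since $\varepsilon$ is an involution of degree 4, each $\mathbb Z_8$-graded piece maps isomorphically to a $\mathbb Z_4$-graded piece of that quotient. So the form above follows by making the relations homogeneous mod 8.

### 2.4. Knots in the 3-sphere

The remaining results are used only in Section 5.

**Theorem 2.5** ([BS23, Theorems 1.16 and 5.1]). *If $b_1(X)=0$, then there are finitely many **basic classes** $s:H_2(X)\to\mathbb Z$ and nonzero maps $D_s$ such that*
$$D_{X,w}(e^h)=e^{h\cdot h/2}\sum_s e^{s(h)}D_s.$$

1. *A connected surface $S\subset X$ with $g(S)\geq1$ and $S\cdot S>0$ satisfies $|s(S)|+S\cdot S\le 2g(S)-2$.*
2. *A basic class of $X\#\overline{\mathbb{CP}}{}^2$ restricts to a basic class of $X$ and takes the value $\pm1$ on $E$.*

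For a knot $K\subset S^3$ of genus $g\ge1$, let $V=V(K)$ be the odd part of $I^\sharp(S^3_0(K),w_0)$. By [BS23], it contains $y=F_0(1)$, and it is the sum of the $2i$-eigenspaces $V_i$ of $\sigma$ for $|i|<g$. Since $\sigma$ has degree 2 mod 4, we have $V_i\cong V_{-i}$.

**Theorem 2.6.** *Suppose $K\subset S^3$ has genus $g\ge1$.*

1. ([BS23, Theorem 1.17]) *We have $\dim V_{g-1}\ge1$, with equality exactly when $K$ is fibered.*
2. ([BS21, Theorem 1.1]) *There are integers $r_0,\nu^\sharp$ with $\dim I^\sharp(S^3_{p/q}(K))=qr_0+|p-q\nu^\sharp|$ for all coprime $p,q>0$.*
3. ([Rud93], [BS21, Corollary 1.7], [GLW24, Theorem 1.2]) *If $K$ is strongly quasi-positive, then $\tau_I(K)=g_4(K)=g$.*

Write $D^\pm_t(J)$ for the $t$-twisted Whitehead doubles of $J$.

**Theorem 2.7** ([BS22b, Theorem 1.2], [LY22c]). *A genus-one knot with $\dim KHI(S^3,K,1)=2$ is, up to mirror, one of*
$$5_2,\quad 15n_{43522},\quad D_2^\pm(T_{2,3}),\quad P(-3,3,2n+1).$$
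*All of these have determinant 7 or 9.*

## 3. An integral surgery formula

*Proof of Theorem 1.1.* Start with the class $w_0$ on $X_0$ satisfying $w_0(\Sigma_0)=1$. Given $w_k$ on $X_k$, extend it over $W_k$ by Lemma 2.1, and call the first two maps of that triangle $F_k$ and $G_k$. Let $w_{k+1}$ be the restriction of the extension to the summand $X_{k+1}$ in (2.1). Then $w_k(\Sigma_k)\equiv k+1$ mod 2.

Put $\Phi_k=G_{k-1}\circ\cdots\circ G_0$, with $\Phi_0=\operatorname{Id}$. Iterating (2.1) gives
$$Z_k:=X_0\cup W_0\cup\dots\cup W_{k-1}\cong X_k\#k\overline{\mathbb{CP}}{}^2,\qquad\Sigma_0=\Sigma_k-E_1-\dots-E_k.$$
The bundle $w$ on $Z_k$ equals $w_k$ on $X_k$ and is odd on each $E_i$.

Expand the power $\Sigma_0^k$. By Lemma 2.2 part (2), a monomial that omits some $E_i$ contributes zero. The only other monomial of degree $k$ is $E_1\cdots E_k$, and its coefficient is $\pm k!$. Hence
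$$\Phi_k\circ\sigma^k\circ F_0=D_{Z_k,w}(\Sigma_0^k)\doteq F_k.\tag{3.1}$$
Since $\ker G_k=\operatorname{Im}F_k$, it follows that
$$\ker\Phi_{k+1}=\ker\Phi_k+\sigma^k\operatorname{Im}F_0,\qquad\operatorname{rank}F_k=\dim\ker\Phi_{k+1}-\dim\ker\Phi_k.\tag{3.2}$$
Exactness also gives
$$\dim I^\sharp(Y_{k+1},w_{k+1})=\dim I^\sharp(Y_k,w_k)+\dim I^\sharp(Y)-2\operatorname{rank}F_k.$$
Sum this over $0\le k<m$. If $m$ is odd, then $w_m$ is zero mod 2 on $Y_m$, and the theorem follows.

If $m$ is even, we change the last step $k=m-1$ by applying Lemma 2.1 to $w_k'=w_k+\Sigma_k$ instead. This does not change the bundle over $Y_k$. Now $w'_k(\Sigma_k)$ is odd, so the resulting class on $X_m$ is even on $\Sigma_m$, and hence is zero mod 2 on $Y_m$. The bundle $w+\Sigma_0$ on $Z_k$ equals $w_k'$ on $X_k$ and is even on each $E_i$. So Lemma 2.2 part (1) gives
$$\Phi_k\circ\varepsilon\circ F_0\doteq D_{Z_k,w+\Sigma_0}(1)\doteq D_{X_k,w'_k}(1).$$
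Thus (3.2) holds at the last step with $\varepsilon$ in place of $\sigma^k$, and we sum as before. ∎

## 4. Surgeries on Borromean knots

### 4.1. Two algebraic lemmas

Set $x=2$, that is $\beta=-8$, and give $\varepsilon$ one of the values $\pm1$. In $A=\mathbb C[\alpha,\gamma]$, the recursion of Theorem 2.4 becomes
$$\zeta_{r+1}=\alpha\zeta_r+c_r\zeta_{r-1}+b_r\gamma\zeta_{r-2},\qquad b_r=2r(r-1),\quad c_r=\begin{cases}0&(-1)^r=\varepsilon,\\-16r^2&(-1)^r=-\varepsilon.\end{cases}\tag{4.1}$$
Let $J_r=J_r^\varepsilon=(\zeta_r,\zeta_{r+1},\zeta_{r+2})$, with $J_r=A$ for $r\le0$. Note that $J_{r+1}\subset J_r$. Chen–Scaduto [CS18] analyzed these ideals to compute $I^\sharp(S^1\times\Sigma,w_0)$. We prove the facts we need directly.

**Lemma 4.1.** *Suppose $s\ge0$ and $\varepsilon=(-1)^s$.*

1. *If $s\ge1$, then there is an exact sequence*
$$0\to A/J_{s-2}\xrightarrow{\gamma}A/J_s\to\mathbb C[\alpha]/(P_s)\to0,\qquad P_s=\prod_{|i|<s,\ i\not\equiv s\ (2)}(\alpha-4i).$$
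2. *We have $J_s=J_{s+1}$ if $s$ is even, and $J_s=J_{s+1}+\mathbb C\gamma^{(s+1)/2}$ if $s$ is odd.*

*Proof.* For $s\ge2$, the relations (4.1) for $\zeta_{s+1}$ and $\zeta_{s+2}$ give $J_s=(\zeta_s,\gamma\zeta_{s-2},\gamma\zeta_{s-1})$. For $s=1$, they give $J_1=(\alpha,\gamma)$. In both cases,
$$J_s=(\zeta_s)+\gamma J_{s-2}.\tag{4.2}$$
Modulo $\gamma$ we have $\zeta_{s+2}\equiv(\alpha^2-16(s+1)^2)\zeta_s$, so $\zeta_s\equiv P_s$. Thus $\zeta_s$ is coprime to $\gamma$. Since $\zeta_s\in J_{s-2}$, equation (4.2) shows that $\gamma f\in J_s$ if and only if $f\in J_{s-2}$. This proves part (1).

For part (2), let $J'$ be the right-hand side. By (4.2), the ideal $J_s$ is generated by the elements $\gamma^j\zeta_{s-2j}$, together with $\gamma^{(s+1)/2}$ if $s$ is odd. Also $\gamma J_s\subset J_{s+2}\subset J_{s+1}$. For odd $s$, both $\alpha$ and $\gamma$ multiply $\gamma^{(s+1)/2}$ into $\gamma J_s$. So $J'$ is always an ideal contained in $J_s$.

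Suppose $J'\ne J_s$. Then there is a nonzero $A$-linear map $\varphi:J_s/J'\to\mathbb C$, where $\gamma$ acts on $\mathbb C$ by zero and $\alpha$ by some scalar $a$. For $t=s-2j\ge0$, set
$$p_t=\begin{pmatrix}\varphi(\gamma^j\zeta_t)\\ \varphi(\gamma^j\zeta_{t+1})\end{pmatrix},\qquad M_t=\begin{pmatrix}-a&1\\16(t+1)^2&-a\end{pmatrix}.$$
Multiply the relations for $\zeta_{t+1}$ and $\zeta_{t+2}$ by $\gamma^j$ and apply $\varphi$. Since $\gamma^j\zeta_{t+2}\in J_{s+2}\subset J'$, we obtain
$$M_tp_t=\operatorname{diag}(b_t,b_{t+1})\,p_{t-2}\quad(t\ge2),\qquad M_tp_t=0\quad(t\in\{0,1\}).\tag{4.3}$$
The vectors $p_t$ are not all zero, so $p_s\ne0$. As $\zeta_{s+1}\in J'$, we may scale $\varphi$ so that $p_s=(1,0)^T$. By (4.3), some $M_t$ is singular, so $a=\pm4(t+1)$ is real and nonzero.

If $a<0$, then every $M_t$ has positive entries. Inductively so does every $M_tp_t$, which contradicts (4.3). If $a>0$, the same argument applies after conjugating by $\operatorname{diag}(1,-1)$, which makes all entries of every $-M_t$ positive. ∎

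Let $Q_r=A/J_r^{+1}\oplus A/J_r^{-1}$, regarded as a quotient of $A[\varepsilon]$. We view $U_m$ as a subspace of $\mathbb C[\alpha,\varepsilon]$ by $\sigma=\alpha/2$.

**Lemma 4.2.** *For $r,m\ge1$, the image of $\mathbb C[\gamma]\cdot U_m$ in $Q_r$ has codimension $\sum_{j\ge0}(2r-1-4j-m)_+$.*

*Proof.* Write $I_s$ for $J_s$ with $\varepsilon=(-1)^s$, and let $\overline Q_r=A/I_r\oplus A/I_{r-1}$. By Lemma 4.1 part (2), the projection $Q_r\to\overline Q_r$ is injective for odd $r$. For even $r$, its kernel is spanned by the image of $\gamma^{r/2}$, since $\gamma^{r/2}\in I_r$. As $1\in U_m$, it suffices to find the codimension of the image $L_r$ of $\mathbb C[\gamma]\cdot U_m$ in $\overline Q_r$.

Lemma 4.1 part (1) gives an exact sequence
$$0\to\overline Q_{r-2}\xrightarrow{\gamma}\overline Q_r\to\mathcal F_r\to0.$$
Here $\mathcal F_r$ is the space of functions on the $2r-1$ integers $|i|<r$, with $\alpha=4i$ and $\varepsilon=(-1)^{i+1}$.

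If $m\ge2r-1$, then $U_m\to\mathcal F_r$ is surjective by interpolation. Since $\gamma$ is nilpotent on $\overline Q_r$, we get $L_r=\overline Q_r$.

If $m<2r-1$, then $U_m\to\mathcal F_r$ is injective. For even $m$, this is because the $(m-1)$-st finite difference kills polynomials of degree at most $m-2$ but does not kill $(-1)^i$. Hence $L_r\cap\gamma\overline Q_{r-2}=\gamma L_{r-2}$. So the codimension of $L_r$ exceeds that of $L_{r-2}$ by $2r-1-m$, and the lemma follows by induction. ∎

### 4.2. Circle bundles

*Proof of Theorem 1.3.* Since $Y^g_{-m}=-Y^g_m$, we may assume $m>0$. The standard handle decomposition of $D^2\times\Sigma$ has $2g$ 1-handles and one 2-handle. The latter is attached along the connected sum of $g$ Borromean knots in $Y=\#^{2g}S^1\times S^2$. For this knot, $Y_0=S^1\times\Sigma$ and $Y_m=Y^g_m$.

By [Sca15, Section 7.8], $I^\sharp(Y)$ is a free $\Lambda$-module of rank one. The relative invariant of the 1-handlebody is a generator, since the cobordism cancelling the 1-handles kills $H_1(Y)\cdot I^\sharp(Y)$ but not this element. By the composition law, $F_0$ sends this generator to a nonzero multiple of $\iota(e)$. Thus $\operatorname{Im}F_0=\iota(\Lambda e)$.

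Let $Q$ be the cokernel of $x-2$ on $I(S^1\times\Sigma)_{w_0}$. By Lemma 2.3, the map $\iota$ embeds $Q$ in $I^\sharp(Y_0,w_0)$ as a subspace of half the dimension. So Theorem 1.1 reads
$$\dim I^\sharp(Y^g_m)=2^{2g}m+2\dim\big(Q/(U_m\cdot\Lambda e)\big).$$
Theorem 2.4 identifies $Q$ with $\bigoplus_k\Lambda^k_0\otimes Q_{g-k}$. By (2.2), the subspace $U_m\cdot\Lambda e$ is the image of $\bigoplus_k\Lambda^k_0\otimes\mathbb C[\gamma]U_m$. Lemma 4.2 and (2.2) show that its codimension is
$$\sum_{k,j\ge0}\dim\Lambda_0^k\cdot\big(2g-1-m-2(k+2j)\big)_+=\sum_{i\ge0}\binom{2g}{i}(2g-1-m-2i)_+.\qquad∎$$

## 5. Almost L-space knots

### 5.1. Cables of fibered knots

This subsection uses no Floer theory. Let $S$ be a Seifert surface of a knot. For $q>0$, the $(p,q)$-cable bounds a surface $S_{p,q}$ made of $p$ parallel copies of $S$, with $q$ positively half-twisted bands joining each consecutive pair along the boundary. The next lemma is modeled on the embeddings of surfaces into fibers of torus links due to Lyon and Rudolph [Lyo80, Rud92].

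**Lemma 5.1.** *Suppose a fiber surface $P$ lies in the interior of $S$, and $P'$ is obtained from $P$ by plumbing a positive Hopf band. If $q\ge2$, then $P'$ is isotopic to a subsurface of $S_{3,q}$.*

*Proof.* The Seifert form of $P$ is nondegenerate, so $H_1(P)\to H_1(S)$ is injective. Hence $H_2(S,P)=0$, and every component of $S\setminus P$ meets $\partial S$. We can therefore extend the plumbing arc through $S\setminus P$ to a properly embedded arc $\eta\subset S$.

Identify $S$ with the middle copy in $S_{3,q}$, and consider the adjacent copy on the side of the plumbing. Slide the ends of $\eta$ to the feet of two bands joining these copies. The two bands and the two parallel copies of a strip around $\eta$ form a positive Hopf band, plumbed to $S$ along $\eta$. Its union with $P$ is isotopic to $P'$. ∎

**Proposition 5.2.** *Suppose $K\subset S^3$ is fibered of genus $g$ and is not strongly quasi-positive. Then for some $d\ge1$, the class $d\Sigma_1\in H_2(X_1)$ is represented by a connected embedded surface $S$ with*
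$$2g(S)-2=d^2+d(2g-3)-2.$$

*Proof.* By [Hed10], the open book of $K$ supports an overtwisted contact structure. Put the boundary $c$ of an overtwisted disk in the 1-skeleton of a contact cell decomposition. Then $c$ is a homologically nontrivial curve on a page of a supporting open book, and its page framing is the contact framing, which is zero [Etn06, Section 4]. By the Giroux correspondence [Gir02, BHH23], the two open books have a common positive stabilization. So after $n$ positive Hopf plumbings, the fiber $S_0$ of $K$ contains a homologically nontrivial, zero-framed unknot $c$ (*cf.* [Yam07]).

Let $S_{j+1}=(S_j)_{3,\,3\cdot9^j-1}$ and $K_j=\partial S_j$. From $\chi(S_{j+1})=3\chi(S_j)-2(3\cdot9^j-1)$ we get
$$2g(S_j)-2=9^j+3^j(2g-3).$$
By Lemma 5.1, the stabilized fiber embeds in $S_n$, and this embedding is injective on $H_1$. Thus $c$ is non-separating in $S_n$. Compressing along $c$ in a collar $S^3\times[0,1]$ gives a connected surface of genus $g(S_n)-1$ bounded by $K_n$.

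On the other hand, $K_j$ bounds a disk in $X_1$ that caps off to the class $3^j\Sigma_1$. For $j=0$, take the core of the handle. Given such a disk for $K_j$, its framing is $(3^j\Sigma_1)^2=9^j$. So three parallel copies of it bound the $(3,3\cdot9^j)$-cable link of $K_j$, and two band moves fuse them into a disk for $K_{j+1}$.

Let $S$ be the union of the disk for $K_n$ and the compressed surface, and let $d=3^n$. ∎

### 5.2. Knots of genus at least two

Let $K\subset S^3$ be nontrivial, with $V$ and $y$ as in Section 2.4. Since $\dim I^\sharp(S_0^3(K),w_0)=2\dim V$, Theorem 1.1 gives
$$\dim I^\sharp(S^3_n(K))=n+2\dim\big(V/\operatorname{Span}\{y,\sigma y,\dots,\sigma^{n-1}y\}\big)\quad\text{for odd }n>0.\tag{5.1}$$
Theorem 2.5 for $X_0$ shows that the components $y_i\in V_i$ of $y$ satisfy $\sigma y_i=2i\,y_i$. Define
$$\delta(K)=\dim\big(V/\mathbb C[\sigma]y\big)=\sum_i\dim(V_i/\mathbb Cy_i).$$

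Suppose $\dim I^\sharp(S_n^3(K))\le n+2$ for some $n>0$. By Lemma 2.1, the same holds for an odd $n$, so $\delta(K)\le1$. If $\delta(K)=0$, then large odd surgeries are L-spaces. Hence an almost L-space knot has $\delta(K)=1$.

**Proposition 5.3.** *If $K$ has genus $g\ge2$ and $\delta(K)\le1$, then $K$ is fibered and strongly quasi-positive.*

*Proof.* The element $y$ is homogeneous, so $V/\mathbb C[\sigma]y$ is $\mathbb Z_4$-graded. It has dimension at most one and $\sigma$ has degree 2, so $\sigma$ acts on it by zero. Thus $V_i=\mathbb Cy_i$ for all $i\ne0$. By Theorem 2.6 part (1), the knot is fibered and both $y_{g-1}$ and $y_{1-g}$ are nonzero.

In particular, $y_{g-1}\notin\mathbb Cy=\ker G_0$. From
$$D_{Z_1,w}(e^{t\Sigma_0})(1)=\sum_ie^{2it}\,G_0(y_i),$$
we see that $Z_1=X_1\#\overline{\mathbb{CP}}{}^2$ has a basic class with value $2g-2$ on $\Sigma_0=\Sigma_1-E_1$. By Theorem 2.5 part (2), the cobordism $X_1$ has a basic class $s$ with $s(\Sigma_1)\ge2g-3$. A surface as in Proposition 5.2 would have positive genus and would violate Theorem 2.5 part (1). Hence $K$ is strongly quasi-positive. ∎

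### 5.3. Genus-one knots

Suppose $g(K)=1$ and $\Delta_K(t)=at+(1-2a)+at^{-1}$. Write $v(K)=\dim V$ and $h(K)=\dim KHI(S^3,K,1)$.

**Lemma 5.4.** *We have the following.*

1. *$v(K)\ge|a|$ and $v(K)\equiv h(K)\equiv a$ mod 2.*
2. *If $K$ is a twisted Whitehead double, then $v(K)=h(K)$.*
3. *If $\delta(K)=1$, then $h(K)\le3$.*

*Proof.* For a knot $J$ of genus $g\geq 1$, let $I_{\rm top}(J)$ be the $(2g-2,2)$-eigenspace of $(\sigma,x)$ on $I(S_0^3(J))_{w_0}$. Removing a neighborhood of $\Sigma$ from the product cobordism gives a surjection
$$I(S^1\times\Sigma)_{w_0}\otimes I(S^3_0(J))_{w_0}\to I(S^3_0(J))_{w_0}.$$
It intertwines $(\sigma,x)$ on the first factor with $(\sigma,x)$ on the target. The corresponding eigenspace of the first factor is one-dimensional [KM10b, Section 7], so $x=2$ on $I_{\rm top}(J)$. By Lemma 2.3, the top eigenspace of $I^\sharp(S_0^3(J),w_0)$ consists of two copies of $I_{\rm top}(J)$ with opposite parities. Hence
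$$\dim V_{g-1}(J)=\dim I_{\rm top}(J).\tag{5.2}$$

The Euler characteristic of $I(S^3_0(K))_{w_0}$ is $\pm\Delta_K''(1)=\pm2a$ [BD95]. It is shared equally by the eigenspaces $x=\pm2$, so $\chi(I_{\rm top}(K))=\pm a$. Also $\chi(KHI(S^3,K,1))=\pm a$ [KM10a]. This proves part (1).

Let $S$ be a genus-one Seifert surface of $K$, and let $M$ be its sutured complement. Then $h(K)=\dim SHI(M)$ [KM10b, proof of Proposition 7.16]. Recall that $SHI$ is the top eigenspace of any closure, formed by gluing a thickened auxiliary surface along the sutures and identifying the two resulting boundary components [KM10b, Section 7.4].

For part (2), take $S$ to be the plumbing of an annulus with a Hopf band. Then $M$ is obtained from the sutured complement $M'$ of the annulus by gluing on a thickened pair of pants. So $SHI(M)\cong SHI(M')$. Capping off the remaining boundary circle of the pair of pants exhibits $S_0^3(K)$ as a closure of $M'$, with an annulus as auxiliary surface. Now apply (5.2).

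For part (3), equation (5.1) and Theorem 2.6 part (2) give $r_0-\nu^\sharp=2$. Let $C$ be the $(2,q)$-cable of $K$ for a large odd $q$. By [Gor83], we have $S^3_{2q+1}(C)\cong S^3_{(2q+1)/4}(K)$, so
$$\dim I^\sharp(S^3_{2q+1}(C))=2q+1+8.$$
Thus $\delta(C)\le4$ by (5.1).

Cut $S_0^3(C)$ along the capped-off surface $S_{2,q}$. The exterior of $K$ is cut into $M$ and $S\times[0,1]$, and the filled cable space is cut into a product. So $S^3_0(C)$ is a closure of $M$ with a connected auxiliary surface of positive genus. By (5.2), both extreme eigenspaces of $V(C)$ have dimension $h(K)$. Hence $2(h(K)-1)\le\delta(C)\le4$. ∎

**Lemma 5.5.** *We have $y=0$ if $K$ is slice, a Whitehead double with negative clasp, $D_4^+(T_{2,3})$, or $D^+_0(T_{2,-3})$.*

*Proof.* In the last three cases, $K$ is obtained from the unknot by one right-handed full twist along a circle of linking number zero. For a negative clasp, the twist creates the clasp. For the other two knots, start with the untwisted double of the unknot and twist two strands of the companion. Twisting parallel strands gives $T_{2,3}$ with framing 4, and twisting antiparallel strands gives $T_{2,-3}$ with framing 0.

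So in all cases, $K$ bounds a null-homologous disk in $B^4\#\overline{\mathbb{CP}}{}^2$. Hence $X_0\#\overline{\mathbb{CP}}{}^2$ contains a sphere of square zero on which $w_0$ is odd. The boundary $S^1\times S^2$ of its neighborhood has no projectively flat connections for this bundle, so the cobordism map vanishes. By Lemma 2.2 part (1), so does $F_0$. ∎

*Proof of Theorem 1.4.* Part (1) follows from Proposition 5.3 and Theorem 2.6 part (3).

For part (2), we have $\dim(V/\mathbb Cy)=\delta(K)=1$. If $y=0$, then $v(K)=1$ and $K$ is fibered. It is not a trefoil, so it is the figure eight.

Suppose $y\ne0$. Then $v(K)=2$, and (5.1) gives $\dim I^\sharp(S^3_1(K))=3$. Lemma 5.4 parts (1) and (3) give $h(K)=2$, so Theorem 2.7 applies. Lemma 5.5 excludes the pretzel knots, which are slice. It also excludes the doubles with negative clasp, among them the version of $5_2$ with negative crossings. Apart from $\overline5_2$, two cases remain.

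**Case 1.** $K$ is $15n_{43522}$ or its mirror. Up to orientation, $S^3_1(K)$ is then the $(-1)$-surgery on $8_{20}$ or $9_{42}$ [BS22b, proof of Proposition A.1]. Both knots have genus 2, so Proposition 5.3 makes the mirror of one of them strongly quasi-positive. This is impossible, since both have slice genus at most 1.

**Case 2.** $K=D^+_t(J)$, where $(J,t)$ is $(T_{2,3},2)$ or $(T_{2,-3},-2)$. Write $N_k=S^3_1(D_k^+(J))$ and $K'=D^+_{t+2}(J)$.

We first show that $v(K')\ge4$. If $t=2$, then $K'$ has $|a|=4$, and Lemma 5.4 part (1) applies. If $t=-2$, then $\Delta_{K'}=1$. In this case $v(K')=h(K')$ is even by Lemma 5.4, nonzero by Theorem 2.6 part (1), and different from 2 by Theorem 2.7. Now Lemma 5.5 and (5.1) give
$$\dim I^\sharp(N_{t+2})=1+2v(K')\ge9.$$

Doing $+1$-surgery on one component of the Whitehead link turns the other into a genus-one fibered knot $T\subset S^3$. So $N_k$ is the union of the exteriors of $J$ and $T$, with the meridian of $J$ glued to the longitude of $T$. Changing $k$ by one changes the gluing by a Dehn twist along this curve, which is a $\pm1$-surgery with respect to the torus framing. The corresponding $0$-surgery is $S^3\#S^3_0(T)$.

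Since $\dim I^\sharp(S_0^3(T),w_0)=2$ by Theorem 2.6 part (1), the exact triangle gives
$$|\dim I^\sharp(N_{k+1})-\dim I^\sharp(N_k)|\le2.$$
Hence $\dim I^\sharp(S^3_1(K))=\dim I^\sharp(N_t)\ge5$, a contradiction. ∎
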